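\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
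\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{theorem}

\title[Quasi-$F$-rationality via one parameter ideal]{Quasi-$F$-rationality via one parameter ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $F$-finite local domain $R$ is quasi-$F$-rational if and only if the Teichm\"uller lifts of one system of parameters generate a tightly closed ideal of the full Witt ring $W(R)$.
On truncated Witt rings, one sufficiently deep $d$-sequence detects $h$-quasi-$F$-rationality for all $h$ at once.
One arbitrary system of parameters on a truncated Witt ring detects quasi-$F$-rationality in dimension at most two. This fails in every higher dimension and every characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(R,\m)$ be an $F$-finite Noetherian local domain of characteristic $p>0$ and dimension $d\geq 1$.
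It is called \emph{$F$-rational} if all of its parameter ideals are tightly closed.
A basic fact about this notion is that one ideal is enough: if a single system of parameters generates a tightly closed ideal, then $R$ is Cohen-Macaulay and $F$-rational (\cite{FW89}, \cite[Theorem~4.2]{HH94}).
The subject of this paper is the corresponding statement for quasi-$F$-rationality, a notion which grew out of Yobuko's quasi-$F$-splitting \cite{Yob19}.

\begin{definition}[\cite{KTT24}]
Let $h\geq 1$.
Let $\wt{0^*_h}\subseteq H^d_\m(W_h(R))$ consist of the classes $\alpha$ for which some $0\neq c\in R$ satisfies $[c]F^e(\alpha)=0$ for all $e\geq 0$, and let $0^*_h$ be its image in $H^d_\m(R)$.
The ring $R$ is \emph{$h$-quasi-$F$-rational} if it is Cohen-Macaulay and $0^*_h=0$.
It is \emph{quasi-$F$-rational} if this holds for some $h$.
\end{definition}

Yoshikawa \cite{Yos24} extended tight closure to ideals of truncated Witt rings.
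We also apply his definition to the full Witt ring $W_\infty(R):=W(R)$.

\begin{definition}
Let $1\leq n\leq\infty$.
\begin{itemize}
\item For an ideal $I\subseteq W_n(R)$, let $I^{[p^e]}$ be the ideal generated by $F^e(I)$.
The \emph{tight closure} $I^*$ consists of the $\alpha\in W_n(R)$ for which some $0\neq c\in R$ satisfies $[c]F^e(\alpha)\in I^{[p^e]}$ for all $e\geq0$.
\item For a system of parameters $\x=x_1,\ldots,x_d$, put
\[
I_n(\x):=([x_1],\ldots,[x_d])\subseteq W_n(R).
\]
For an integer $h\geq 1$, we call $\x$ \emph{$h$-closed} if $I_h(\x)^*R=(\x)$.
\end{itemize}
\end{definition}
\noindent
We write $\x^{\bm v}=x_1^{v_1},\ldots,x_d^{v_d}$ and $\x^v=x_1^v,\ldots,x_d^v$.
The main theorem of \cite{Yos24} says that $R$ is $h$-quasi-$F$-rational if and only if, for some $\x$, the sequence $\x^{\bm v}$ is $h$-closed for \emph{every} $\bm v\in\Z_{\geq1}^d$.
This is a condition on infinitely many ideals.
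It is also shown there that requiring the parameter ideals of a truncated Witt ring to be tightly closed forces $F$-rationality \cite[Corollary~3.16]{Yos24}.
Our first result is that on the full Witt ring the classical one-ideal criterion holds, with no further hypothesis, and characterizes quasi-$F$-rationality.

\begin{theoremA}[Theorem~\ref{thm:full}]\label{intro:full}
The following are equivalent.
\begin{enumerate}
\item $R$ is quasi-$F$-rational.
\item $I_\infty(\x)^*=I_\infty(\x)$ for every system of parameters $\x$.
\item $I_\infty(\x)^*=I_\infty(\x)$ for one system of parameters $\x$.
\item There are a system of parameters $\x$ and integers $h_0,h_1,\ldots$, not assumed to be bounded, such that $\x^{p^e}$ is $h_e$-closed for every $e\geq0$.
\end{enumerate}
\end{theoremA}
\noindent
Cohen-Macaulayness is part of the conclusion.
A related passage to the limit appears in work of Kawakami, Takagi and Yoshikawa. For Cohen-Macaulay rings, they characterize quasi-$F$-injectivity by the Frobenius action on $\varprojlim_n H^d_\m(W_n(R))$ \cite[Theorem~B]{KST26}.

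Our second result keeps track of $h$.
It replaces the infinitely many ideals in Yoshikawa's theorem by one ideal, whose generators can be chosen independently of $h$.

\begin{theoremA}[Theorem~\ref{thm:deep}]\label{intro:deep}
There is an integer $\ell$, depending only on $R$, with the following property.
Let $\x$ be a system of parameters in $\m^\ell$ and let $h\geq1$.
\begin{enumerate}
\item If $\x$ is $h$-closed, then $0^*_h=0$.
\item Suppose that $\x$ is a $d$-sequence, or that $R$ is Cohen-Macaulay on the punctured spectrum.
Then $R$ is $h$-quasi-$F$-rational if and only if $\x$ is $h$-closed.
\end{enumerate}
\end{theoremA}
\noindent
Every power of $\m$ contains a system of parameters which is a $d$-sequence, for instance a $p$-standard one (\cite{Cuo95}, \cite[Section~2]{Kaw00}).
Hence (2) gives a one-ideal criterion for every $R$.

It is natural to hope that an arbitrary $h$-closed system of parameters forces quasi-$F$-rationality.
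We determine the dimensions in which this is true.

\begin{theoremA}[Theorems~\ref{thm:dim2} and \ref{thm:counter}]\label{intro:sharp}
\leavevmode
\begin{enumerate}
\item If $d\leq2$ and some system of parameters is $h$-closed for some $h$, then $R$ is quasi-$F$-rational.
\item For every prime $p$ and all integers $d\geq3$ and $\ell\geq1$, there is a $d$-dimensional normal Cohen-Macaulay local domain, essentially of finite type over $\F_p$, which is not quasi-$F$-rational and has a system of parameters $\x$ such that $\x^{\bm v}$ is $2$-closed whenever $v_3\leq\ell$.
\end{enumerate}
\end{theoremA}
\noindent
By (2), the integer $\ell$ in Theorem~\ref{intro:deep} cannot be bounded in terms of $p$ and $d$.
A $2$-closed system of parameters does not even force Cohen-Macaulayness (Example~\ref{ex:nonCM}).
Part (2) is related to the known failure of quasi-$F$-singularities to deform (\cite{Yos25}, \cite{KST26}).
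In connection with (1), we recall that quasi-$F$-rationality and pseudo-rationality agree in dimension two (\cite{KTT24}, \cite[Theorem~C]{KST26}).

The main tool for Theorems~\ref{intro:full} and \ref{intro:deep} is an Artin-Rees lemma for the modules $W_n(R^+)/W_n(R)$ with a constant independent of $n$ (Theorem~\ref{thm:AR}).
Its induction is modeled on the argument of \cite{KTT24} and \cite{Yos24} that the square of a test element works for all lengths $n$.

Two refinements are not settled here.

\begin{question}
Does Theorem~\ref{intro:deep}~(2) hold for all sufficiently deep systems of parameters of an arbitrary $R$?
In Theorem~\ref{intro:sharp}~(1), is $R$ always $h$-quasi-$F$-rational for the given $h$?
\end{question}

\section{Local cohomology of $W_n(R^+)/W_n(R)$}

\begin{notation}\label{n-local}
Let $(R,\m)$ be as in the introduction, and let $R^+$ be an absolute integral closure of $R$.
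For $0\leq n\leq\infty$, put $C_n:=W_n(R^+)/W_n(R)$.
Thus $C_0=0$ and $C_\infty=\varprojlim_n C_n$.
For finite $j\leq n$ there is an exact sequence
\begin{equation}\label{eq:V}
0\to F^j_*C_{n-j}\xrightarrow{V^j}C_n\to C_j\to0.
\end{equation}
From now on $n$ and $h$ are finite.
Let $\partial_n\colon H^i_\m(C_1)\to H^{i+1}_\m(F_*C_{n-1})$ be the connecting map for $j=1$, and put
\[
Z^i_n:=\Ker(\partial_n)=\Image\bigl(H^i_\m(C_n)\to H^i_\m(C_1)\bigr).
\]
The maps $\partial_n$ are compatible with restriction, and the $R$-modules $Z^i_n$ decrease with $n$.
We write $H_j([\x];M)\simeq H^{d-j}([\x];M)$ for Koszul homology and cohomology on $[x_1],\ldots,[x_d]$, and $M[I]$ for the submodule of $M$ killed by an ideal $I$.
\end{notation}

The ring $W_n(R)$ is Noetherian and local.
We shall use the following known results, which extend theorems of Hochster-Huneke \cite{HH92} and Smith \cite{Smi94}.

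\begin{proposition}\label{prop:known}
Let $\x$ be a system of parameters of $R$ and put $I_n:=I_n(\x)$.
\begin{enumerate}
\item \cite[Proposition~2.2]{Yos24} The sequence $[x_1],\ldots,[x_d]$ is regular on $W_n(R^+)$.
\item \cite[Lemma~3.3, Proposition~3.6]{Yos24} We have $I_n^*=I_nW_n(R^+)\cap W_n(R)$.
There is $0\neq c\in R$ such that $[c]F^e(I_n^*)\subseteq I_n^{[p^e]}$ for all $n$ and $e$.
\item \cite[Theorem~5.6]{KTT24} The kernel of $H^d_\m(W_n(R))\to H^d_\m(W_n(R^+))$ is $\wt{0^*_n}$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:dictionary}
With the same notation, the following identifications hold and are compatible with restriction.
\begin{enumerate}
\item $H^i_\m(C_n)\simeq H^{i+1}_\m(W_n(R))$ for $i\leq d-2$, and $H^{d-1}_\m(C_n)\simeq\wt{0^*_n}$.
In particular, these modules are Artinian and $Z^{d-1}_n\simeq0^*_n$.
\item $H_1([\x];C_n)\simeq I_n^*/I_n$, and $H_{j+1}([\x];C_n)\simeq H_j([\x];W_n(R))$ for $j\geq1$.
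In particular, these modules have finite length.
\item If $R$ is Cohen-Macaulay, then $I_n^*/I_n\simeq H^{d-1}_\m(C_n)[I_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), apply Proposition~\ref{prop:known} to the long exact sequences of $0\to W_n(R)\to W_n(R^+)\to C_n\to0$.
If $R$ is Cohen-Macaulay, then $H^i_\m(C_n)=0$ for $i\leq d-2$, by (1) for $n=1$ and \eqref{eq:V}.
Hence $H^{d-1}([\x];C_n)\simeq H^{d-1}_\m(C_n)[I_n]$, and (3) follows from (2).
\end{proof}

\begin{proposition}\label{prop:criterion}
The ring $R$ is $h$-quasi-$F$-rational if and only if $Z^i_h=0$ for all $i\leq d-1$.
In this case $I_{n+h-1}(\x)^*W_n(R)=I_n(\x)$ for every system of parameters $\x$ and every $n\geq1$. In particular, every $\x$ is $h$-closed.
\end{proposition}

\begin{proof}
The ``only if'' part follows from Lemma~\ref{lem:dictionary}~(1).
Suppose that $Z^i_h=0$ for all $i\leq d-1$.
We claim that
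\begin{equation}\label{eq:prozero}
H^i_\m(C_{n+h-1})\to H^i_\m(C_n)\quad\text{is zero for $i\leq d-1$ and $n\geq1$.}
\end{equation}
For $n=1$ this is the hypothesis.
For $n\geq 2$, a class in the source vanishes in $H^i_\m(C_1)$, so it equals $V\xi$ with $\xi\in H^i_\m(C_{n+h-2})$.
By induction $\xi$ vanishes in $H^i_\m(C_{n-1})$, which proves \eqref{eq:prozero}.

Let $i\leq d-2$.
The map $\partial_h$ on $H^i_\m(C_1)$ factors through $H^{i+1}_\m(F_*C_{n-1})$ for every $n\geq h$, so it is zero by \eqref{eq:prozero}.
Thus $H^{i+1}_\m(R)\simeq H^i_\m(C_1)=Z^i_h=0$.
Therefore $R$ is Cohen-Macaulay, and $0^*_h\simeq Z_h^{d-1}=0$.
The assertion on ideals follows from \eqref{eq:prozero} and Lemma~\ref{lem:dictionary}~(3).
\end{proof}

\section{One parameter ideal and quasi-$F$-rationality}

By Proposition~\ref{prop:criterion}, if $R$ is not quasi-$F$-rational, then a nonzero class in some $H^i_\m(C_1)$ with $i\leq d-1$ lifts to every $C_n$.
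A priori, the lifts require larger and larger denominators as $n$ grows.
We first bound these denominators and then deduce Theorems~\ref{intro:full} and \ref{intro:deep}.
Notation~\ref{n-local} is in force throughout this section.

\subsection{A uniform Artin-Rees lemma on Witt rings}\label{ss:AR}

Fix a system of parameters $\y$ of $R$.
Let $P:=\Z[Y_1,\ldots,Y_d]$ act on modules over the Witt rings of $R$ by $Y_j\mapsto[y_j]$, and put $\n:=(Y_1,\ldots,Y_d)$.
For a $P$-module $M$ and $t\geq1$, put
\[
E^i_t(M):=\Ext^i_P(P/\n^t,M).
\]
Then $\varinjlim_tE^i_t(M)=H^i_\n(M)$, and this is $H^i_\m(M)$ when $M$ is a $W_n(R)$-module.
Since $P/\n^t$ has a finite filtration with factors $P/\n$, we have $E^i_t=0$ for $i>d$. Hence $E^d_t$ is right exact.

\begin{definition}
An integer $c\geq0$ is an \emph{Artin-Rees number} for $(M,i)$ if, for every $t\geq1$, the kernel of $E^i_t(M)\to H^i_\n(M)$ maps to zero in $E^i_{t+c}(M)$.
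\end{definition}

\begin{lemma}\label{lem:AR}
For each $n\geq1$ and $i\leq d$, the pair $(C_n,i)$ has an Artin-Rees number.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a Cohen ring of $R/\m$ and put $Q:=(\Lambda/p^n)[[Y_1,\ldots,Y_d]]$.
By Cohen's structure theorem, the completion $\widehat W$ of $W_n(R)$ is a finite $Q$-algebra, compatibly with the action of $P$.
We have $E^i_t(W_n(R))=E^i_t(\widehat W)$, since completion is flat and the left side has finite length.

Consider an exact sequence $0\to M'\to G\to M\to0$ of one of two kinds:
\begin{enumerate}
\item[(a)] a sequence of $Q$-modules with $G$ finite free;
\item[(b)] the sequence $0\to W_n(R)\to W_n(R^+)\to C_n\to0$.
\end{enumerate}
In both cases $Y_1,\ldots,Y_d$ is regular on $G$.
Hence $E^i_t(G)=0$ for $i<d$, and $E^d_t(G)=H^d_\n(G)[\n^t]$.

We first show that $(M,d)$ has an Artin-Rees number.
Choose a finite free $Q$-module $G'$ mapping onto $M'$ in case (a), and onto $\widehat W$ in case (b).
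Put $A:=H^d_\n(G')$, and let $\varphi\colon A\to H^d_\n(G)$ be the induced $Q$-linear map.
Right exactness gives
\[
E^d_t(M)=H^d_\n(G)[\n^t]/\varphi(A[\n^t]),\qquad H^d_\n(M)=\Coker\varphi.
\]
So it suffices to find $c$ such that
\[
(\Ker\varphi:_A\n^t)\subseteq\Ker\varphi+A[\n^{t+c}]\quad\text{for all }t.
\]
The $Q$-module $A$ is Artinian.
Let $N$ be the annihilator of $\Ker\varphi$ in the Matlis dual $A^\vee$.
The required inclusion is dual to $N\cap\n^{t+c}A^\vee\subseteq\n^tN$, which holds for some $c$ by the usual Artin-Rees lemma.

For $i<d$ the connecting map $E^i_t(M)\to E^{i+1}_t(M')$ is injective.
Thus an Artin-Rees number for $(M',i+1)$ is also one for $(M,i)$.
By descending induction on $i$, using (a), every finite $Q$-module has Artin-Rees numbers in all degrees.
Hence so does $W_n(R)$, and by (b) so does $C_n$.
\end{proof}

\begin{lemma}\label{lem:Frob}
Let $M$ be a $W_n(R)$-module and let $b$ be an Artin-Rees number for $(M,i)$.
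Then every integer $b'\geq d+b/p$ is an Artin-Rees number for $(F_*M,i)$.
\end{lemma}

\begin{proof}
The $P$-module $F_*M$ is obtained from $M$ by restriction along the flat endomorphism $Y_j\mapsto Y_j^p$ of $P$.
Hence $E^i_t(F_*M)=\Ext^i_P(P/(\n^t)^{[p]},M)$, where $(\n^t)^{[p]}$ is the extended ideal.
We have $\n^{p(t+d)}\subseteq(\n^t)^{[p]}\subseteq\n^{pt}$ for all $t$.
So the transition map factors as
\[
E^i_t(F_*M)\to E^i_{p(t+d)}(M)\to E^i_{p(t+b')}(M)\to E^i_{t+b'}(F_*M),
\]
compatibly with the maps to local cohomology.
The assertion follows because $p(t+b')\geq p(t+d)+b$.
\end{proof}

\begin{theorem}\label{thm:AR}
For each $1\leq i\leq d$, there is an integer $b$ which is an Artin-Rees number for $(C_n,i)$ for all $n\geq1$.
\end{theorem}

\begin{proof}
Since $H^{i-1}_\m(C_1)$ is Artinian, there is $r\geq2$ with $Z^{i-1}_n=Z^{i-1}_r$ for all $n\geq r$.
By Lemma~\ref{lem:AR}, there is a common Artin-Rees number $c$ for $(C_1,i),\ldots,(C_r,i)$.
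We show by induction on $n$ that $b:=2(c+d)$ works. We may assume $n>r$.

Let $\zeta\in E^i_t(C_n)$ vanish in $H^i_\m(C_n)$.
Its image in $E^i_{t+c}(C_r)$ is zero.
By \eqref{eq:V}, its image in $E^i_{t+c}(C_n)$ is $V^r\zeta''$ for some $\zeta''\in E^i_{t+c}(F^r_*C_{n-r})$.
Put
\[
\zeta':=V^{r-1}\zeta''\in E^i_{t+c}(F_*C_{n-1}).
\]
The image of $\zeta'$ in $H^i_\m(F_*C_{n-1})$ is killed by $V$, so it equals $\partial_n\eta$ for some $\eta\in H^{i-1}_\m(C_1)$.
Since $\zeta'$ restricts to zero on $F_*C_{r-1}$, we have $\partial_r\eta=0$.
Thus $\eta\in Z^{i-1}_r=Z^{i-1}_n$, and so $\partial_n\eta=0$.
In other words, $\zeta'$ vanishes in local cohomology.

We have $b-c\geq d+b/p$.
By the induction hypothesis and Lemma~\ref{lem:Frob}, $\zeta'$ vanishes in $E^i_{t+b}(F_*C_{n-1})$.
Applying $V$ shows that $\zeta$ vanishes in $E^i_{t+b}(C_n)$.
\end{proof}

\begin{corollary}\label{cor:lift}
There is $v\geq1$ such that, for all $n\geq 1$ and $i\leq d-1$ with $Z^i_n\neq0$, the natural map
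\[
H^i([\y^v];C_n)\to H^i_\m(C_1)
\]
is nonzero.
\end{corollary}

\begin{proof}
It suffices to fix $i\leq d-1$ with $H^i_\m(C_1)\neq0$ and to show that all large $v$ work.
By the descending chain condition, the chain $(Z^i_n)_n$ has a smallest nonzero member.
Choose $\eta\neq0$ in it, and represent $\eta$ by some $\xi\in E^i_t(C_1)$.
By Theorem~\ref{thm:AR} and Lemma~\ref{lem:Frob}, the pairs $(F_*C_{n-1},i+1)$ have a common Artin-Rees number $b'$.
Let $v\geq t+b'$.

If $Z^i_n\neq0$, then $\partial_n\eta=0$.
So the boundary of $\xi$ in $E^{i+1}_t(F_*C_{n-1})$ vanishes in local cohomology, and therefore in $E^{i+1}_v(F_*C_{n-1})$.
It follows that $\eta$ comes from $E^i_v(C_n)$.
Finally, the map from $E^i_v(C_n)$ to local cohomology factors through
\[
\Ext^i_P(P/(Y_1^v,\ldots,Y_d^v),C_n)=H^i([\y^v];C_n).\qedhere
\]
\end{proof}

\subsection{Tight closure on the full Witt ring}

The ring $W(R)$ is not Noetherian, so we first compare it with its truncations.

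\begin{lemma}\label{lem:limit}
Let $\x$ be a system of parameters.
\begin{enumerate}
\item $H_j([\x];C_\infty)\simeq\varprojlim_nH_j([\x];C_n)$ for $j\geq1$.
\item $H_1([\x];C_\infty)\simeq I_\infty(\x)^*/I_\infty(\x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul complex of $C_\infty$ is the limit of those of the $C_n$, with surjective transition maps.
The modules $H_{j+1}([\x];C_n)$ have finite length, so their $\varprojlim^1$ vanishes.
The Milnor sequence gives (1).

Put $I_n:=I_n(\x)$.
The kernel of $W_n(R)^{\oplus d}\to I_n$ contains the Koszul boundaries, which form a surjective system, and the quotient by them has finite length.
So the system of kernels has vanishing $\varprojlim^1$, and $I_\infty=\varprojlim_n I_n$.
The same argument for $\x^{p^e}$ gives $I_\infty^{[p^e]}=\varprojlim_n I_n^{[p^e]}$.
The element $c$ in Proposition~\ref{prop:known}~(2) is independent of $n$, so $I_\infty^*=\varprojlim_n I_n^*$.
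Since $(I_n)_n$ is a surjective system, we obtain $I_\infty^*/I_\infty=\varprojlim_n I_n^*/I_n$.
Now (2) follows from (1) and Lemma~\ref{lem:dictionary}~(2).
\end{proof}

\begin{lemma}\label{lem:rigid}
If $H_1([\x];C_\infty)=0$, then $H_j([\x^v];C_\infty)=0$ for all $j,v\geq1$.
\end{lemma}

\begin{proof}
We use the notation of Subsection~\ref{ss:AR} with $\y=\x$, and put $\n_v:=(Y_1^v,\ldots,Y_d^v)$.
Then $H_j([\x^v];-)=\Tor^P_j(P/\n_v,-)$.
Suppose that $H_j([\x];C_\infty)=0$ for some $j\geq1$.
The modules $P/\n_v$ and $\n/\n_v$ have finite filtrations with factors $P/\n$, so $\Tor^P_j(-,C_\infty)$ vanishes on both.
Hence $H_j([\x^v];C_\infty)=0$, and
\[
H_{j+1}([\x^v];C_\infty)\to H_{j+1}([\x];C_\infty)
\]
is surjective for every $v$.

For fixed $n$, Lemma~\ref{lem:dictionary}~(2) identifies the corresponding map for $C_n$ with
\[
H_j([\x^v];W_n(R))\to H_j([\x];W_n(R)).
\]
This map is zero for $v\gg0$, because over a Noetherian ring the positive Koszul homology of the powers of a sequence is pro-zero.
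Thus $H_{j+1}([\x];C_\infty)\to H_{j+1}([\x];C_n)$ is zero for every $n$.
By Lemma~\ref{lem:limit}~(1), $H_{j+1}([\x];C_\infty)=0$.
We conclude by induction on $j$.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:full}]\label{thm:full}
For any system of parameters $\x$, the following are equivalent.
\begin{enumerate}
\item $R$ is quasi-$F$-rational.
\item For every $e\geq0$, there is $h_e$ such that $\x^{p^e}$ is $h_e$-closed.
\item $I_\infty(\x)^*=I_\infty(\x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:criterion} gives (1) $\Rightarrow$ (2).

Assume (2), and put $T_e:=H_1([\x^{p^e}];C_\infty)$.
By \eqref{eq:V} there is an exact sequence
\[
T_{e+1}\xrightarrow{V}T_e\to H_1(\x^{p^e};C_1).
\]
The second map factors through $H_1([\x^{p^e}];C_{h_e})$, so it is zero by (2) and Lemma~\ref{lem:dictionary}~(2).
Hence $T_0=V^nT_n$ for every $n$, and so $T_0$ maps to zero in every $H_1([\x];C_n)$.
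Lemma~\ref{lem:limit} gives $T_0=0$, which is (3).

Assume (3), and let $v$ be given by Corollary~\ref{cor:lift} for $\y=\x$.
By Lemmas~\ref{lem:limit} and \ref{lem:rigid},
\[
\varprojlim_nH^i([\x^v];C_n)=0\quad\text{for all } i\leq d-1.
\]
These systems consist of modules of finite length, so they satisfy the Mittag-Leffler condition.
Hence there is $h$ such that $H^i([\x^v];C_h)\to H^i(\x^v;C_1)$ is zero for all $i\leq d-1$.
By the choice of $v$, we have $Z^i_h=0$ for all $i\leq d-1$.
Proposition~\ref{prop:criterion} now gives (1).
\end{proof}

\subsection{Deep systems of parameters}

Let $\x$ be a system of parameters and put $J_r:=(x_1,\ldots,x_r)$.
Recall that $\x$ is a \emph{$d$-sequence} if $(J_r:x_{r+1}x_j)=(J_r:x_j)$ for all $0\leq r<j\leq d$.

\begin{lemma}\label{lem:dseq}
If $\x$ is a $d$-sequence and $r<d$, then $(J_r:(\x))\cap(\x)=J_r$, and the map $H^r_\m(R)\to H^r_{J_r}(R)$ is injective.
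\end{lemma}

\begin{proof}
The first assertion follows from the identity $(J_r:x_{r+1})\cap(\x)=J_r$ of \cite[Proposition~2.1]{Hun82}.
The definition gives $(J_k:x_{k+1})=(J_k:(\x))$ for $k<d$.
Hence $x_1,\ldots,x_r$ is a regular sequence at every non-maximal prime containing $J_r$.
So $H^k_{J_r}(R)$ is supported at $\m$ for $k<r$.
The second assertion now follows from the spectral sequence $H^a_\m(H^k_{J_r}(R))\Rightarrow H^{a+k}_\m(R)$.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:deep}]\label{thm:deep}
There is $\ell\geq1$ such that the following hold for every $h\geq1$ and every system of parameters $\x$ in $\m^\ell$.
\begin{enumerate}
\item If $\x$ is $h$-closed, then $0^*_h=0$.
\item If $\x$ is a $d$-sequence, or if $R$ is Cohen-Macaulay on the punctured spectrum, then $R$ is $h$-quasi-$F$-rational if and only if $\x$ is $h$-closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\y$ and $v$ as in Corollary~\ref{cor:lift}, and choose $\ell$ with $\m^\ell\subseteq(\y^v)^d$.
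If $R$ is Cohen-Macaulay on the punctured spectrum, then it is generalized Cohen-Macaulay, being a domain with a dualizing complex.
In that case every system of parameters in a high power of $\m$ is a $d$-sequence \cite{Tru86}.
So, after enlarging $\ell$, it suffices to prove (2) for $d$-sequences.

Let $\x$ be a system of parameters in $\m^\ell$.
By \cite[Lemma~3.20]{Yos24}, the Teichm\"uller lift of an element of $(\y^v)^d$ lies in $I_h(\y^v)$ for every $h$.
Thus $I_h(\x)\subseteq I_h(\y^v)$.
Expressing the $[x_j]$ in terms of the $[y_k^v]$ gives a map of Koszul complexes.
Through it, $H^i([\y^v];C_h)\to H^i_\m(C_h)$ factors through $H^i([\x];C_h)$.

Suppose that $Z^{r-1}_h\neq0$ for some $1\leq r\leq d$.
By Corollary~\ref{cor:lift}, some class in $H^{r-1}([\x];C_h)$ has nonzero image in $H^{r-1}_\m(C_1)\subseteq H^r_\m(R)$.
Let $\xi\in H^r([\x];W_h(R))$ be its boundary.
Then $\xi$ is killed by $I_h(\x)$, vanishes over $W_h(R^+)$, and has nonzero image in $H^r_\m(R)$.
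Let $\alpha\in W_h(R)$ represent the image of $\xi$ under the projection to
\[
H^r([x_1],\ldots,[x_r];W_h(R))=W_h(R)/([x_1],\ldots,[x_r]),
\]
and let $a\in R$ be its first component.
Then $\alpha\in I_h(\x)W_h(R^+)$, so $a\in I_h(\x)^*R$ by Proposition~\ref{prop:known}~(2).
Moreover $(\x)a\subseteq J_r$, and the image of $\xi$ in $H^r_{J_r}(R)$ is the class of $a/(x_1\cdots x_r)$.

If $r=d$, this class is nonzero. So $a\notin(\x)$, and $\x$ is not $h$-closed. This proves (1).
If $r<d$ and $\x$ is a $d$-sequence, then Lemma~\ref{lem:dseq} gives first $a\notin J_r$ and then $a\notin(\x)$.
Thus an $h$-closed $d$-sequence in $\m^\ell$ forces $Z^i_h=0$ for all $i\leq d-1$.
Now (2) follows from Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Arbitrary systems of parameters in dimension at most two}

\begin{theorem}[Theorem~\ref{intro:sharp}~(1)]\label{thm:dim2}
If $d\leq2$ and $R$ has an $h$-closed system of parameters, then $R$ is quasi-$F$-rational.
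\end{theorem}

\begin{proof}
Let $\x$ be $h$-closed, and put $x:=x_1$ and $J:=xR^+\cap R$.
If $a\in J$, then $[a]\in[x]W_h(R^+)$, so $a\in(\x)$.
For $d=1$ this says that $J=xR$.
For $d=2$, put $y:=x_2$.
Since $x,y$ is regular on $R^+$, we get $J=xR+yJ$, and again $J=xR$ by Nakayama's lemma.
Thus $x$ is a nonzerodivisor on $C_1$, and $H^0_\m(C_1)=0$.
By Proposition~\ref{prop:criterion}, this settles the case $d=1$.

Let $d=2$. Then $R$ is Cohen-Macaulay by Lemma~\ref{lem:dictionary}~(1).
Put $N_n:=H^1_\m(C_n)$.
By Lemma~\ref{lem:dictionary}~(3), the hypothesis reads:
\begin{equation}\label{eq:hyp}
\text{every element of $N_h$ killed by $[x]$ and $[y]$ vanishes in $N_1$.}
\end{equation}

\begin{claim}
$R$ is normal.
\end{claim}

\begin{proof}[Proof of Claim]
Let $S$ be the normalization of $R$, put $M_n:=W_n(S)/W_n(R)$, and suppose that $M_1\neq0$.
The element $x$ is a nonzerodivisor on $M_1\subseteq C_1$.
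So $M_1$ has dimension one and $x$ is a parameter on it.
Therefore
\[
H^1_\m(M_n)=W_n(S_x)/(W_n(S)+W_n(R_x)),
\]
and $\Sigma:=S+R_x$ is a proper subgroup of $S_x$.
The map $H^1_\m(M_1)\to N_1$ is injective, because $x$ is a nonzerodivisor on $R^+/S$.

Consider the $S$-module $A:=\{u\in S_x\mid uS\subseteq\Sigma\}$.
We have $A=S+(A\cap R_x)$, and hence $A\cdot A\subseteq\Sigma$.
As $A\cdot A$ is an $S$-module, it lies in $A$. Thus $A$ is a ring.
Induction on $h$ now gives
\[
W_h(A)=W_h(S)+W_h(A\cap R_x).
\]
The nonzero module $S_x/A$ is $x$-power torsion and is killed by the conductor, so it is supported at $\m$.
Choose $u\in S_x\setminus A$ with $\m u\subseteq A$.
After multiplying $u$ by an element of $S$, we may assume that $u\notin\Sigma$.
Since $[xu],[yu]\in W_h(A)$, the class of $[u]$ in $H^1_\m(M_h)$ is killed by $[x]$ and $[y]$.
Its image in $N_1$ is nonzero, which contradicts \eqref{eq:hyp}.
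\end{proof}

By the claim, the punctured spectrum is regular.
So the tight closure $N_1$ of zero in $H^2_\m(R)$ has finite length.
Choose $L\geq 1$ with $(x,y)^LN_1=0$.

For a monomial $f$ in $x$ and $y$, normality gives $fR^+\cap R=fR$. Put
\[
C^f_n:=W_n(R^+/fR^+)/W_n(R/fR),\qquad N_n(f):=\Ker\bigl(N_n\to H^1_\m(C^f_n)\bigr).
\]
Then $N_n(f)$ is the image of $H^1_\m(W_n(fR^+)/W_n(fR))$, where $W_n$ of an ideal denotes the Witt vectors with all components in that ideal.
Hence $N_n(1)=N_n$ and $N_1(f)=fN_1$, and $[z]N_n(f)\subseteq N_n(zf)$ for $z\in\{x,y\}$.

The map $H^0_\m(C^f_n)\to H^0_\m(C^f_1)$ is surjective.
Indeed, if $u\in R^+/fR^+$ satisfies $x^ku,y^ku\in R/fR$, then $[x]^k[u],[y]^k[u]\in W_n(R/fR)$.
So $V\colon H^1_\m(C^f_{n-1})\to H^1_\m(C^f_n)$ is injective.
Consequently, if $\beta\in N_{n-j}$ and $V^j\beta\in N_n(f)$, then $\beta\in N_{n-j}(f)$.

Now suppose that $n\geq h$ and that $\alpha\in N_n(f)$ has nonzero image in $N_1$.
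By \eqref{eq:hyp}, there is $z\in\{x,y\}$ such that $[z]\alpha$ has nonzero image in $N_h$.
Let $0\leq j\leq h-1$ be maximal such that $[z]\alpha$ vanishes in $N_j$.
Then $[z]\alpha=V^j\beta$, where $\beta\in N_{n-j}(zf)$ has nonzero image in $N_1$.
Thus we can raise the degree of $f$ by one while lowering $n$ by at most $h-1$.

Put $n:=L(h-1)+1$.
If $Z^1_n\neq0$, we start from $f=1$ and perform this step $L$ times.
We obtain a nonzero element of $fN_1$ with $\deg f=L$, which is impossible.
Hence $Z^1_n=0$, and $R$ is $n$-quasi-$F$-rational.
\end{proof}

\section{Examples}

In this section we prove Theorem~\ref{intro:sharp}~(2) and give a $2$-closed system of parameters in a ring which is not Cohen-Macaulay.
Put $\Delta(a,b):=\sum_{j=1}^{p-1}\frac1p\binom pj a^jb^{p-j}$, so that $[a]+[b]=(a+b,-\Delta(a,b))$ in length two.
Both examples use the following observation.

\begin{lemma}\label{lem:compare}
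Let $R\subseteq S$ be a finite extension with $S$ regular local, and let $\x$ be a system of parameters of $R$.
Then $I_2(\x)^*\subseteq I_2(\x)W_2(S)$.
If $(a,r)$ and $(a,r')$ both lie in $I_2(\x)W_2(S)$, then $r-r'\in(\x^p)S$.
\end{lemma}

\begin{proof}
The ring $S$ is $1$-quasi-$F$-rational, so $I_2(\x)W_2(S)$ is tightly closed by Proposition~\ref{prop:criterion}.
This gives the first assertion.
Since $H_1(\x;S)=0$, the map $V\colon S/(\x^p)S\to W_2(S)/I_2(\x)W_2(S)$ is injective. This gives the second.
\end{proof}

\begin{notation}\label{n-example}
Fix $d\geq3$ and $M\geq1$.
In the polynomial ring $\F_p[u_1,u_2,x_3,\ldots,x_d]$, put
\begin{gather*}
x_1:=u_1^p,\qquad x_2:=u_2^p,\qquad t:=x_3^M,\qquad T:=t^p,\\
a:=t-u_1-u_2,\qquad e_i:=a^{p-i}(u_1u_2)^i\quad(0\leq i\leq p).
\end{gather*}
Let $A:=\F_p[x_1,\ldots,x_d]$. It contains $e_0=a^p=T-x_1-x_2$ and $e_p=x_1x_2$.
Put
\[
B:=A\oplus Ae_1\oplus\cdots\oplus Ae_{p-1}.
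\]
The sum is direct because $w:=a/(u_1u_2)$ has degree $p$ over the fraction field of $A$.
It is a ring because $e_ie_j=e_0e_{i+j}$ for $i+j\leq p$, and $e_ie_j=e_pe_{i+j-p}$ for $i+j\geq p$.
Let $R\subseteq S$ be the localizations at the origin of $B$ and of the polynomial ring.
This extension is finite and purely inseparable, and $R$ is a Cohen-Macaulay domain with system of parameters $\x=x_1,\ldots,x_d$.
\end{notation}

Taking $M=p\ell$ in the next theorem gives Theorem~\ref{intro:sharp}~(2).
The Cartier operator, which we use in part (2), is a standard tool for studying quasi-$F$-splitting (cf.~\cite{KTT22}).

\begin{theorem}\label{thm:counter}
With Notation~\ref{n-example}, the following hold.
\begin{enumerate}
\item If $pv_3\leq M$, then $\x^{\bm v}$ is $2$-closed.
\item $R$ is normal and is not quasi-$F$-rational.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $\x^{\bm v}$ is not $2$-closed, and put $\nu:=\prod_jx_j^{v_j-1}$.
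Then $I_2(\x^{\bm v})^*R/(\x^{\bm v})$ has a nonzero element killed by $(\x)$.
Hence $I_2(\x^{\bm v})^*R$ contains $\nu g$ for some nonzero $\F_p$-linear combination $g$ of $1,e_1,\ldots,e_{p-1}$.
By Lemma~\ref{lem:compare} we have $\nu g\in(\x^{\bm v})S$, so $g\in(\x)S$.

Modulo $t$, the element $e_i$ is homogeneous of degree $p+i$ in $u_1,u_2$.
For $1\leq i\leq p-2$, the monomial $u_1^{p-1}u_2^{i+1}\notin(\x)S$ occurs in it with coefficient $\pm(p-i)\neq0$.
So $g$ is a scalar multiple of $e_{p-1}$, and we may take $g=-e_{p-1}$.
Then $\nu g=-\mu a$, where $\mu:=\nu(u_1u_2)^{p-1}$.

Choose $r\in R$ with $(-\mu a,r)\in I_2(\x^{\bm v})^*$.
The monomials $\mu u_1$, $\mu u_2$ and $\mu t$ are divisible by $x_1^{v_1}$, $x_2^{v_2}$ and $x_3^{v_3}$, respectively.
So $[\mu u_1]+[\mu u_2]+[-\mu t]$ lies in $I_2(\x^{\bm v})W_2(S)$, and its first component is $-\mu a$.
The monomial ideal $J:=(\x^{p\bm v})S$ contains $t$ by assumption.
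Lemma~\ref{lem:compare} therefore gives
\[
r\equiv-\mu^p\Delta(u_1,u_2)\pmod J.
\]
The monomial $\mu^pu_1u_2^{p-1}$ is not in $J$, so it occurs in the image of $r$ in $S/J$.
Its degree in $u_1,u_2$ is divisible by $p$, and it does not lie in $A$.
But for $1\leq i\leq p-1$, every monomial occurring in the image of $Ae_i$ in $S/J$ has degree congruent to $i$ modulo $p$ in $u_1,u_2$.
This is a contradiction.

(2) Put $f_1:=x_1(T-x_1)$, $f_2:=x_2(T-x_2)$ and $f_3:=t$.
Where $x_1x_2$ is invertible, $B$ is obtained from $A$ by adjoining $w$ with the equation
\[
x_1x_2w^p-T+x_1+x_2=0.
\]
The derivative of this equation in $x_1$ is $(T-x_2)/x_1$.
Where $a^p$ is invertible, $B$ is obtained by adjoining $b:=1/w$ with the equation $x_1x_2-(T-x_1-x_2)b^p=0$.
Its derivative in $x_1$ is $f_2/a^p$.
Since $x_1+a^p=T-x_2$, these two charts show that $B[1/f_2]$ is smooth.
By symmetry, so is $B[1/f_1]$.
Thus $R$ is normal by Serre's criterion, and the rings $B_{ij}:=B[1/f_if_j]$ for $i\neq j$ and $B_{123}:=B[1/f_1f_2f_3]$ are smooth.

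Fix $n\geq1$ and put $q:=p^n$.
We construct a nonzero element of $0^*_n$.
For a smooth $\F_p$-algebra $D$ with Cartier operator $C$, Serre's map
\[
s_n\colon W_n(D)\to\Omega^1_D,\qquad (a_0,\ldots,a_{n-1})\mapsto\sum_ja_j^{p^{n-1-j}-1}\,da_j
\]
is additive.
Its kernel is $FW_n(D)$, and its image consists of the forms on which $C^n$ is defined and vanishes (\cite{Ser58}, \cite[I.3.11]{Ill79}).
Moreover, $C^{n-1}s_n(a_0,\ldots,a_{n-1})=da_0$.

Put $g_j:=1/x_j$ for $j=1,2$. Then $w^p=Tg_1g_2-g_1-g_2$.
Differentiating, and using $dT=0$, we find
\[
\theta:=\frac{dg_1}{1-Tg_1}=-\frac{dg_2}{1-Tg_2}.
\]
Consider the forms
\[
\theta_1:=\frac{g_1^{q-1}dg_1}{(1-Tg_1)^q},\qquad
\theta_2:=-\frac{g_2^{q-1}dg_2}{(1-Tg_2)^q},\qquad
\theta_3:=T^{1-q}\theta.
\]
The form $T\theta=-d\log(1-Tg_1)$ is fixed by $C$.
Hence $C^n\theta_j=\theta$ for $j=1,2,3$.
Each difference $\theta_i-\theta_j$ is regular on $B_{ij}$, so it equals $s_n(\beta_{ij})$ for some $\beta_{ij}\in W_n(B_{ij})$.
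It follows that
\begin{equation}\label{eq:cocycle}
\beta_{12}+\beta_{23}+\beta_{31}=F\alpha\quad\text{for some }\alpha\in W_n(B_{123}).
\end{equation}

We now compute the first component $\alpha_0$ of $\alpha$. Put
\[
\lambda(g):=\frac1{T^p(1-Tg)^p}\sum_{i=1}^{p-1}\frac{(Tg)^i}{i}.
\]
The identity $(1-Tg)^{p-1}=\sum_{i=0}^{p-1}(Tg)^i$ gives
\[
C^{n-1}(\theta_3-\theta_1)=\frac{T^{1-p}dg_1}{1-Tg_1}-\frac{g_1^{p-1}dg_1}{(1-Tg_1)^p}=d\lambda(g_1),
\]
and likewise $C^{n-1}(\theta_2-\theta_3)=d\lambda(g_2)$.
After changing $\beta_{31}$ and $\beta_{23}$ by elements of the image of $F$, we may assume that their first components are $\lambda(g_1)$ and $\lambda(g_2)$.
Then $\alpha_0^p\in\lambda(g_1)+\lambda(g_2)+B_{12}$.
Since $T^{p-2}\lambda(g_j)\in g_j/T+B_{12}$, we get
\[
\Bigl(t^{p-2}\alpha_0+\frac wt\Bigr)^p\in\frac{g_1+g_2+w^p}{T}+B_{12}=B_{12}.
\]
As $B_{12}$ is normal, $t^{p-2}\alpha_0+w/t\in B_{12}$.

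We compute local cohomology by the \v Cech complex of the system of parameters $f_1,f_2,f_3,x_4,\ldots,x_d$.
Put $z:=x_4\cdots x_d$, and let $\gamma\in H^d_\m(W_n(R))$ be the class of $\alpha/[z]$.
By \eqref{eq:cocycle} we have $F\gamma=0$.
Since $\gamma$ is also killed by a power of $[t]$, it lies in $\wt{0^*_n}$.
Let $\gamma_0\in0^*_n$ be its image.
Then $-t^{p-2}\gamma_0$ is the class of
\[
\frac w{tz}=\frac{e_{p-1}(T-x_1)(T-x_2)}{f_1f_2f_3z}.
\]
Modulo the ideal $(f_1,f_2,f_3,x_4,\ldots,x_d)=(x_1^2,x_2^2,t,x_4,\ldots,x_d)$, the numerator is $x_1x_2e_{p-1}$.
This is nonzero because $e_{p-1}$ belongs to an $A$-basis of $B$.
Since $R$ is Cohen-Macaulay, $\gamma_0\neq0$.
Thus $0^*_n\neq0$ for every $n$.
\end{proof}

\begin{example}\label{ex:nonCM}
Let $k:=\F_p(\tau)$ be a rational function field, let $\zeta\in\F_{p^2}\setminus\F_p$, and put
\[
S:=k(\zeta)[[u_1,u_2,y_1,y_2]],\qquad R:=k[[y_1,y_2]]+(u_1,u_2)S.
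\]
Then $R$ is a four-dimensional $F$-finite complete local domain.
It is not Cohen-Macaulay, since $S/R\simeq k[[y_1,y_2]]$ gives $H^3_\m(R)\neq0$.
We claim that the system of parameters
\[
x_1:=u_1+y_1+y_2,\qquad x_2:=u_2+\tau y_1+y_2,\qquad x_3:=y_1,\qquad x_4:=y_2
\]
is $2$-closed.

We have $\m=(\x)+k\zeta u_1+k\zeta u_2$.
So it suffices to show that if $c_1,c_2\in k$ and $(\zeta c_1u_1+\zeta c_2u_2,r)\in I_2(\x)^*$, then $c_1=c_2=0$.
The element
\[
[\zeta c_1]([x_1]-[y_1]-[y_2])+[\zeta c_2]([x_2]-[\tau y_1]-[y_2])
\]
of $I_2(\x)W_2(S)$ has the same first component.
By Lemma~\ref{lem:compare},
\[
r\equiv\zeta^p\bigl(c_1^p\Delta(y_1,y_2)+c_2^p\Delta(\tau y_1,y_2)\bigr)\pmod{(u_1,u_2,y_1^p,y_2^p)S}.
\]
Comparing the coefficients of $y_1y_2^{p-1}$ gives $\zeta^p(c_1^p+\tau c_2^p)\in k$.
Since $\zeta^p\notin k$ and $\tau\notin k^p$, we conclude that $c_1=c_2=0$.
\end{example}

\end{document}
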